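\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\toW}{\overset{W}{\to}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
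\newcommand{\bO}{\mathbf{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bXi}{\mathbf{\Xi}}

\title[Sharp conditions for state evolution]{Sharp conditions for the state
evolution of Approximate Message Passing on rotationally invariant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

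\begin{abstract}
Fan proved a state evolution for Approximate Message Passing (AMP) on a
rotationally invariant matrix $\W$, assuming that all spectral moments converge
and that the iteration is non-degenerate. We remove the second hypothesis and
replace the first by a necessary and sufficient condition. For a centered
symmetric $n \times n$ matrix, the state evolution holds in probability through
$T$ iterations if and only if the first $2T$ spectral moments converge and
$\|\W\|=o(n^{1/(2T)})$. The non-linearities may have polynomial growth, and the
convergence is in every Wasserstein distance. We also find the exact condition
for almost sure convergence and, for smooth non-linearities, the optimal rate.
After a rescaling, the iterates are asymptotically Gaussian for every spectrum,
with a covariance that may be random.

These results come from a general theorem for jointly invariant families of
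matrices, which may be rectangular, non-symmetric, and non-commuting. Its
Onsager corrections and state evolution are given by mixed free cumulants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Approximate Message Passing (AMP) algorithms alternate between multiplication by
a random matrix and an entrywise non-linearity. Since their use for compressed
sensing in \cite{DMM}, they have become a standard tool in high-dimensional
statistics and the theory of spin glasses; see the survey \cite{FVRS}. An
\emph{Onsager correction}, subtracted after each multiplication, makes the
empirical distribution of the iterates asymptotically Gaussian. Its covariance
obeys a deterministic recursion, the \emph{state evolution}, which was proved
for Gaussian matrices in \cite{Bol,BM}.

For a symmetric matrix $\W \in \RR^{n \times n}$ with Haar-distributed
eigenvectors, an initialization $\bu_1$, and side information $\E$, the
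iteration is
\begin{equation}\label{eq:AMP}
\z_t=\W\bu_t-b_{t1}\bu_1-\ldots-b_{tt}\bu_t, \qquad
\bu_{t+1}=u_{t+1}(\z_1,\ldots,\z_t,\E).
\end{equation}
Opper, \c{C}akmak, and Winther \cite{OCW} predicted the coefficients $b_{ts}$ and
the limit covariance in terms of the free cumulants of $\W$. Fan
\cite[Theorems 4.3 and 5.3]{Fan} proved this prediction and its rectangular
analogue, in every Wasserstein distance and for non-linearities of polynomial
growth. Apart from regularity conditions, his theorem has two hypotheses: the
spectral distribution converges together with \emph{all} of its moments, and the
iteration is \emph{non-degenerate}, meaning that in the limit no $\bu_{t+1}$ is a
linear combination of earlier iterates.

Neither hypothesis is needed to write down the conclusion. The first $T$
iterations involve only $2T$ free cumulants, and the recursion makes sense for
degenerate iterations. Yet the first hypothesis excludes power-law spectra and
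polynomially large outliers, and the second excludes any algorithm with a step
such as $\bu_{t+1}=\z_t$. Non-degeneracy was removed in
\cite[Corollary 4.4]{Fan} and \cite[Theorem 2.3]{ZWF}, but only for matrices of
bounded operator norm, for Lipschitz non-linearities, and with convergence in
$W_2$. (The latter result also weakens the moment assumption on $(\bu_1,\E)$, a
direction we do not pursue.) The operator norm is also bounded, or tight, in the
alternative proof of \cite{LM} and in the universality theorems of
\cite{WZF,GJKP}. We know of no earlier state evolution for (\ref{eq:AMP}) under
finitely many spectral moments.

\subsection{Contributions}

We determine exactly which spectra admit a state evolution. Throughout, the
number of iterations is fixed, the non-linearities may have polynomial growth,
and no non-degeneracy is assumed. Center $\W$ so that $\Tr\W=0$, and put
$m_k=n^{-1}\Tr\W^k$.
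\begin{enumerate}
\item The state evolution holds through iteration $T$, in probability and in
every Wasserstein distance, if and only if
\[m_2,\ldots,m_{2T} \text{ converge} \qquad \text{and} \qquad
\|\W\|=o(n^{1/(2T)}).\]
We also give the exact condition for almost sure convergence, and the same
results for rectangular matrices (Theorems \ref{thm:sym} and \ref{thm:rect}).
\item Gaussianity itself needs no spectral assumption. For every sequence of
spectra, a rescaled form of (\ref{eq:AMP}) has asymptotically Gaussian iterates,
whose covariance may remain random (Theorem \ref{thm:any}).
\item For smooth non-linearities and test functions, the error of the state
evolution is of order at most $\sqrt{(1+m_{4T})/n}$, and this order is attained
(Theorem \ref{thm:general}(c) and Remark \ref{rem:rate}).
\item The state evolution extends to algorithms that use a different matrix at
each step, drawn from an arbitrary jointly invariant family
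(Theorem \ref{thm:general}).
\end{enumerate}

Our proof builds on several earlier ideas. Conditioning on the past iterates is
due to Bolthausen \cite{Bol}, and was adapted to Haar matrices in \cite{RSF,Tak}.
We use it with orthonormal frames, as in \cite{Lu}. Gaussian approximations with
a remainder of bounded Euclidean norm appear in \cite{CC,CYFCL} for
divergence-free algorithms and in \cite{Ree} for Gaussian matrices, and
concentration bounds for vector AMP appear in \cite{CR}. Liu and Ma \cite{LM},
using a decomposition from \cite{DSL}, unfolded (\ref{eq:AMP}) into trace-free
polynomials of $\W$. We use the multivariate form of these polynomials, the free
Appell polynomials of Anshelevich \cite{Ans}. What we add is a way to control
the remainders that uses only Frobenius norms and never inverts a Gram matrix.

\subsection{Organization of paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:sym} states the results
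for one symmetric matrix, and Section \ref{sec:general} states the general
theorem and its rectangular case. Section \ref{sec:ideas} outlines the argument,
and the appendices contain the proofs.

\section{Preliminaries on Wasserstein convergence and free
probability}\label{sec:prelim}

\subsection{Notation and conventions}

We write $\av{\x}$ for the average of the entries of $\x$. Products of vectors are
entrywise, and functions act on matrices row by row. The norm $\|\cdot\|$ is the
Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. Constants
$C,c,d>0$ do not depend on $n$ and may change from line to line.

We write $X \prec Y$, or $X=O_\prec(Y)$, if $\|X\| \leq K_nY$ for random variables
$K_n$ with $\sup_n \EE[K_n^p]<\infty$ for every $p$. This relation is preserved by
sums and products. If $X \prec 1$, then $X$ is tight, and $n^{-\eps}X \to 0$ almost
surely for each $\eps>0$ by the Borel--Cantelli lemma.

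\subsection{Wasserstein convergence of empirical distributions}

For a matrix $\mathbf{X}$ with a fixed number of columns, $\mathbf{X} \toW X$ means
that the empirical law of its rows converges to the law of $X$ in the
Wasserstein distance $W_p$ for every $p \geq 1$. Equivalently,
$\av{f(\mathbf{X})} \to \EE[f(X)]$ for all continuous $f$ of polynomial growth. By
the continuous mapping theorem and uniform integrability, this extends to $f$ of
polynomial growth that are continuous at almost every point under the law of
$X$. We say $\mathbf{X} \toW X$ in probability if each $W_p$ distance tends to $0$ in
probability.

\subsection{Mixed free cumulants}\label{sec:cumulants}

Fix spaces $\RR^{n_1},\ldots,\RR^{n_L}$, regarded as distinct even when their
dimensions agree. Each matrix below maps one of them, its \emph{source}, to
another or the same one, its \emph{target}. A \emph{word} is a sequence
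$w=(\M_1,\ldots,\M_k)$ in which the source of $\M_i$ is the target of $\M_{i+1}$. Its
source and target are those of the product $\M_1\cdots\M_k$, and it is
\emph{closed} if they agree. We set $w^\top=(\M_k^\top,\ldots,\M_1^\top)$. For $\M$ with
source and target $\RR^{n_l}$, let $\tau(\M)=n_l^{-1}\Tr\M$.

Set $\kappa=0$ on sequences that are not closed words, and define $\kappa$
recursively on closed words by
\begin{equation}\label{eq:momcum}
\tau(\M_1\cdots\M_k)=\sum_{\pi \in \NC(k)}\ \prod_{S \in \pi}
\kappa\big((\M_i)_{i \in S}\big),
\end{equation}
where $\NC(k)$ is the set of non-crossing partitions of $\{1,\ldots,k\}$. Reflecting
the partitions shows by induction that $\kappa(w^\top)=\kappa(w)$. For $L=1$ these
are the usual mixed free cumulants \cite{NS}, and $\kappa_k=\kappa(\W,\ldots,\W)$ is
the $k^\text{th}$ free cumulant of $\W$. For $L=2$, the values
$\kappa(\W,\W^\top,\ldots,\W,\W^\top)$ and $\kappa(\W^\top,\W,\ldots,\W^\top,\W)$ are the
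rectangular free cumulants of \cite{BG}, denoted $\kappa_{2k}$ and
$\bar\kappa_{2k}$ in \cite{Fan}.

\section{AMP algorithm for symmetric square matrices}\label{sec:sym}

Let $\W=\bO^\top\diag(\blambda)\bO$, where $\bO$ is Haar-distributed on the orthogonal
group. We take $\blambda$, $\bu_1$, and $\E \in \RR^{n \times k}$ to be deterministic. If
they are random and jointly independent of $\bO$, the results apply conditionally.

\subsection{Debiasing coefficients and limit covariance}

We use the algorithm of \cite[Section 4.1]{Fan}. Let $\bPhi_t$ be the strictly
lower-triangular $t \times t$ matrix with entries $\phi_{rs}=\av{\partial_s\bu_r}$,
where $\partial_s\bu_r$ is the derivative of $u_r$ in $z_s$, evaluated at the
iterates. The coefficients in (\ref{eq:AMP}) are
\begin{equation}\label{eq:b}
b_{ts}=\sum_{j \geq 0}\kappa_{j+1}(\bPhi_t^j)_{ts}.
\end{equation}
Adding $c\,\Id$ to $\W$ adds $c$ to $\kappa_1=b_{tt}$ and changes no other cumulant,
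so it does not change the iterates. \emph{We therefore assume $\Tr\W=0$ in this
section.}

Suppose that $(\bu_1,\E) \toW (U_1,E)$ and $\kappa_j \to \kappa_j^\infty$ for
$j \leq 2T$. For $t \leq T$, define recursively
\begin{equation}\label{eq:Sigma}
\bSigma_t^\infty=\sum_{i,j=0}^{t-1}\kappa_{i+j+2}^\infty\,(\bPhi_t^\infty)^i\,
\bDelta_t^\infty\,\big((\bPhi_t^\infty)^j\big)^\top.
\end{equation}
Here $(Z_1,\ldots,Z_t) \sim \N(0,\bSigma_t^\infty)$ is independent of $(U_1,E)$, we
set $U_{t+1}=u_{t+1}(Z_1,\ldots,Z_t,E)$, and $\bDelta_t^\infty$ and $\bPhi_t^\infty$ have
entries $\EE[U_rU_s]$ and $\EE[\partial_su_r(Z_1,\ldots,Z_{r-1},E)]$.

\subsection{Main result}

Call a function $u(z,e)$ \emph{admissible} if it is continuous, weakly
differentiable in $z$, and both $u$ and a fixed Borel version $\nabla u$ of its
gradient in $z$ are bounded by a polynomial in $\|(z,e)\|$.

\begin{assumption}\label{as:sym}
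We have $(\bu_1,\E) \toW (U_1,E)$, and $u_2,\ldots,u_{T+1}$ are admissible. For
$t \leq T$, the gradient $\nabla u_t$ is continuous at almost every point under the
law of $(Z_1,\ldots,Z_{t-1},E)$.
\end{assumption}

The last condition is the one used in \cite{ZWF}. It is automatic when the
gradients are continuous. We consider three conditions on the spectrum:
\begin{gather}
m_k=n^{-1}\Tr\W^k \text{ has a finite limit for each } k \leq 2T,\label{eq:M}\\
\|\W\|^{2T}/n \to 0,\label{eq:P}\\
\sum_n \exp\big(-cn/\|\W\|^{2T}\big)<\infty \quad \text{for every } c>0.\label{eq:AS}
\end{gather}

\begin{theorem}\label{thm:sym}
Fix $T \geq 1$.
\begin{enumerate}[(a)]
\item Suppose that (\ref{eq:M}) and Assumption \ref{as:sym} hold. Then
\[(\bu_1,\ldots,\bu_{T+1},\z_1,\ldots,\z_T,\E) \toW
(U_1,\ldots,U_{T+1},Z_1,\ldots,Z_T,E)\]
in probability if (\ref{eq:P}) holds, and almost surely if (\ref{eq:AS}) holds.
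\item Conversely, let $\blambda$ be arbitrary, and take $\bu_1=\one$ and
$\bu_{t+1}=\z_t$. If $\av{\z_s\z_t}$ converges in probability to a constant for all
$s,t \leq T$, then (\ref{eq:M}) and (\ref{eq:P}) hold. If the convergence is almost
sure and the matrices $\bO$ are independent across $n$, then (\ref{eq:AS}) holds.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains \cite[Theorem 4.3]{Fan}. Indeed, if all moments converge, then
$\|\W\|=O(n^\eps)$ for every $\eps>0$, so (\ref{eq:AS}) holds for every $T$. Under the
non-degeneracy hypothesis, that theorem shows that $\bSigma_t^\infty$ is
non-singular, so its assumption of continuity at Lebesgue-almost every $z$ implies
ours. (We read continuity there as joint continuity in $(z,e)$, which is how it is
used in the proof.)
\end{remark}

\begin{remark}
If the eigenvalues are obtained by centering the first $n$ terms of an i.i.d.\
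sequence with law $\Lambda$, then (\ref{eq:M}) and (\ref{eq:P}) hold almost surely
exactly when $\EE[\Lambda^{2T}]<\infty$. If they consist of a bounded convergent bulk
and one outlier of size $n^a$, these conditions hold exactly when $T<1/(2a)$.
\end{remark}

\subsection{Removing all assumptions on the spectrum}

When the moments diverge, the iterates must be rescaled to stay bounded. For
$\W \neq 0$, set $\nu_t=(m_{2t}/m_{2t-2})^{1/2}$, with $m_0=1$.

\begin{theorem}\label{thm:any}
Let $\blambda \neq 0$ be arbitrary. Suppose that $(\bu_1,\E) \toW (U_1,E)$, and that
$f_2,\ldots,f_T$ are admissible with continuous gradients. Run (\ref{eq:AMP}) and
(\ref{eq:b}) with $u_{t+1}(z,e)=f_{t+1}(z_1/\nu_1,\ldots,z_t/\nu_t,e)$, and put
$\x_t=\z_t/\nu_t$. Then $\hat\bSigma=(\av{\x_s\x_t})_{s,t \leq T}$ is tight. For each $p$,
the $W_p$ distance between the empirical law of $(\x_1,\ldots,\x_T,\bu_1,\E)$ and
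$\N(0,\hat\bSigma) \otimes \operatorname{Law}(U_1,E)$ tends to $0$ in probability.
\end{theorem}

\section{AMP algorithm for invariant families of matrices}\label{sec:general}

Let each $n_l/n$ have a limit in $(0,\infty)$. The algorithm has a fixed finite set
of \emph{steps}. Step $t$ belongs to a \emph{round} $\rho(t) \in \{1,\ldots,T\}$, and
uses a matrix $\W_t$ with source $\RR^{n_{\alpha(t)}}$ and target $\RR^{n_{\beta(t)}}$.
Write $s \to t$ if $\rho(s)<\rho(t)$ and $\beta(s)=\alpha(t)$. Given side information
$\E_l \in \RR^{n_l \times k}$ for each space, the iterates are
\begin{equation}\label{eq:genAMP}
\bu_t=u_t\big((\z_s)_{s \to t},\E_{\alpha(t)}\big), \qquad
\z_t=\W_t\bu_t-\sum_{s:\,\alpha(s)=\beta(t)}b_{ts}\bu_s.
\end{equation}
Initializations are included among the columns of the $\E_l$. Placing several steps
in one round gives matrix-valued iterates as in \cite{ZWF}. We write $\Z_l$ for the
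matrix with columns $(\z_t)_{\beta(t)=l}$.

\subsection{Debiasing coefficients and limit covariance}

A \emph{path} $\gamma:t \leadsto s$ is a sequence $(t_1,\ldots,t_j)$ with $j \geq 1$,
$t_1=t$, $t_j=s$, and $t_{i+1} \to t_i$ for each $i<j$. We identify it with the word
$(\W_{t_1},\ldots,\W_{t_j})$. For an array $\phi=(\phi_{ts})_{s \to t}$, set
\begin{equation}\label{eq:genb}
\W_\gamma=\W_{t_1}\cdots\W_{t_j}, \qquad
\phi_\gamma=\prod_{i<j}\phi_{t_it_{i+1}}, \qquad
b_{ts}(\phi)=\sum_{\gamma:t \leadsto s}\phi_\gamma\,\kappa(\gamma).
\end{equation}
The algorithm uses $b_{ts}=b_{ts}(\phi)$ with $\phi_{ts}=\av{\partial_s\bu_t}$.

The state evolution is defined round by round. For each $l$, the vector
$Z^l=(Z_t)_{\beta(t)=l}$ is centered Gaussian and independent of a random vector $E_l$.
With $U_t=u_t((Z_s)_{s \to t},E_{\alpha(t)})$ and
$\varphi_{ts}=\EE[\partial_su_t((Z_r)_{r \to t},E_{\alpha(t)})]$, its covariance is
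\begin{equation}\label{eq:gensigma}
\sigma_{tt'}=\sum_{\alpha(s)=\alpha(s')}\ \sum_{\gamma:t \leadsto s}\
\sum_{\gamma':t' \leadsto s'}\varphi_\gamma\varphi_{\gamma'}\,
\kappa(\gamma\gamma'^\top)\,\EE[U_sU_{s'}],
\end{equation}
where $\gamma\gamma'^\top$ is the concatenated word. In the \emph{limit state
evolution}, $E_l$ is the limit of $\E_l$ and the cumulants are replaced by their
limits. In the \emph{finite-$n$ state evolution}, marked by a superscript $(n)$, we
take $E_l^{(n)}$ to be a uniformly chosen row of $\E_l$ and leave the cumulants
unchanged.

We call the state evolution \emph{regular} if each $\nabla u_t$ is continuous at
almost every point under the law of its argument. This is to be checked round by
round: by Lemma \ref{lem:cov}, regularity through round $r$ makes
(\ref{eq:gensigma}) positive semidefinite through round $r$, which defines the
arguments in round $r+1$.

If $L=1$, $\rho(t)=t$, and $\W_t=\W$ is symmetric, then (\ref{eq:genb}) and
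(\ref{eq:gensigma}) reduce to (\ref{eq:b}) and (\ref{eq:Sigma}).

\subsection{Main result}

\begin{assumption}\label{as:gen}
\hspace{1em}
\begin{enumerate}[(a)]
\item $\W_t=\bO_{\beta(t)}^\top\bLambda_t\bO_{\alpha(t)}$, where $\bO_1,\ldots,\bO_L$ are
independent Haar orthogonal matrices and the $\bLambda_t$ are arbitrary
deterministic matrices.
\item $\|\W_\gamma\|_F=O(\sqrt{n})$ for every path $\gamma$.
\item Each $\E_l$ is deterministic, $\E_l \toW E_l$, and each $u_t$ is admissible.
\end{enumerate}
\end{assumption}

Any family whose joint law is invariant under separate rotations of the $L$ spaces
is a mixture of families as in (a). The norms and traces below are deterministic.
Define
\[\delta_n=n^{-1/2}+n^{-1}\max_\gamma\|\W_\gamma^\top\W_\gamma\|_F.\]
By (b), $\delta_n \leq Cn^{-1/2}(1+\max_\gamma\|\W_\gamma\|) \leq C$.

\begin{theorem}\label{thm:general}
Suppose Assumption \ref{as:gen} holds, and fix $l$.
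\begin{enumerate}[(a)]
\item If the gradients $\nabla u_t$ are continuous, then
$\hat\bSigma_l=n_l^{-1}\Z_l^\top\Z_l$ is tight. For each $p$, the $W_p$ distance between
the empirical law of $(\Z_l,\E_l)$ and
$\N(0,\hat\bSigma_l) \otimes \operatorname{Law}(E_l)$ tends to $0$ in probability.
\item Suppose that $\tau(\W_\gamma)$ and $\tau(\W_\gamma\W_{\gamma'}^\top)$ converge
whenever these words are closed, and that the limit state evolution is regular. If
\begin{equation}\label{eq:op}
\max_\gamma\|\W_\gamma\|=o(\sqrt{n}),
\end{equation}
then $(\Z_l,\E_l) \toW (Z^l,E_l)$ in probability. The convergence is almost sure if
the maximum is $O(n^{1/2-c})$ for some $c>0$. Conversely, if every $\av{\z_t^2}$
converges in probability to a constant whenever all $u_t$ are affine, then
(\ref{eq:op}) holds.
\item Suppose that each $u_t$ has three continuous derivatives in $z$, that
$\psi(z,e)$ has two, and that all these functions and derivatives have polynomial
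growth. Then for every $p \geq 1$,
\begin{equation}\label{eq:rate}
\Big\|\av{\psi(\Z_l,\E_l)}-\EE\big[\psi(Z^{l,(n)},E_l^{(n)})\big]\Big\|_{L^p}
\leq C_p\,\delta_n.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:rate}
For one symmetric matrix with $m_{2T}$ bounded,
$\delta_n \asymp \sqrt{(1+m_{4T})/n}$, and this rate cannot be improved. For the
iteration in Theorem \ref{thm:sym}(b), Lemma \ref{lem:unfold} gives
$\z_T=Q_T(\W)\one$, where $Q_T$ is a monic polynomial of degree $T$ with bounded
coefficients. The variance formula for a quadratic form on the sphere yields
\[\Var\big[\av{\z_T^2}\big]=\frac{2}{n+2}
\Big(\tau(Q_T(\W)^4)-\tau(Q_T(\W)^2)^2\Big).\]
This is of order $\delta_n^2$ whenever $m_{4T} \to \infty$. It is also of this order if
$\blambda \toW \Lambda$ and $\Lambda$ has more than $2T$ points in its support.
\end{remark}

\subsection{Rectangular matrices}

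Let $\W=\bO_1^\top\bLambda\bO_2 \in \RR^{m \times n}$, where $m/n$ has a limit in
$(0,\infty)$. Take $\rho(t)=t$ for $t=1,\ldots,T$, with $\W_t=\W^\top$ for odd $t$ and
$\W_t=\W$ for even $t$. All words then alternate, and
(\ref{eq:genAMP})--(\ref{eq:gensigma}) are the algorithm and state evolution of
\cite[Section 5]{Fan}. One iteration there consists of two steps here. The next
result contains \cite[Theorem 5.3]{Fan}.

\begin{theorem}\label{thm:rect}
In this setting, replace (\ref{eq:M}) by the condition that
$m^{-1}\Tr(\W\W^\top)^k$ has a finite limit for each $k \leq T$. Suppose that this
condition and Assumption \ref{as:gen}(c) hold, and that the limit state evolution
is regular. Then $(\Z_l,\E_l) \toW (Z^l,E_l)$ for $l=1,2$, in probability under
(\ref{eq:P}) and almost surely under (\ref{eq:AS}). With the same replacement,
the converse statements of Theorem \ref{thm:sym}(b) hold for arbitrary $\bLambda$.
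\end{theorem}

\section{Proof ideas}\label{sec:ideas}

The usual treatment of a degenerate iteration perturbs it and compares the two
trajectories in $\ell_2$. This loses a factor $\|\W\|$ at each step and does not
control higher empirical moments. We instead analyze the given trajectory
directly.

Call a vector $\x$ \emph{generic} if $\bO\x$ is within Euclidean distance
$O_\prec(1)$ of a combination of finitely many Gaussian vectors. Generic vectors
behave as if they were independent of $\W$: if $\M$ is a polynomial in $\W$, then
\[\x^\top\M\x'=\av{\x\x'}\Tr\M+O_\prec(\|\M\|_F).\]
This is the only estimate in which the size of the matrices enters.

Conditioning produces an orthonormal frame that spans all iterates. It consists of
input directions $\q_j$, for which $\bO\q_j$ is nearly Gaussian, and output
directions $\h_j$, which are themselves nearly Gaussian. The induction alternates
between two observations. First, Stein's lemma gives a linear combination of
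earlier outputs whose subtraction from $\bu_t$ leaves a vector $\bar\bu_t$ with
bounded coordinates along every $\h_j$. So $\bar\bu_t$ is generic. Second, the
Onsager correction expresses the next output as a sum of trace-free polynomials
applied to the $\bar\bu_s$. By the display above, its coordinates along every
$\q_j$ are bounded, so it is nearly Gaussian.

In a degenerate iteration, a vector $\q_j$ may be concentrated on a few entries.
This causes no difficulty, because a vector of bounded Euclidean norm is
negligible in every empirical moment.

The empirical derivatives $\phi_{ts}$ need not satisfy Stein's identity to the
accuracy that this argument requires. We therefore run the induction with
auxiliary coefficients $\hat\phi_{ts}$ that do, and treat the difference between
the two Onsager corrections as a random parameter of the non-linearities. We show
afterwards that this difference vanishes.

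\appendix

\section{Free Appell polynomials}\label{app:appell}

For a word $w=(\M_1,\ldots,\M_k)$, define
\begin{equation}\label{eq:Q}
\Q(w)=\sum_{\mathcal{I}}(-1)^{|\mathcal{I}|}
\prod_{I \in \mathcal{I}}\kappa\big((\M_i)_{i \in I}\big)
\prod_{i \notin \bigcup\mathcal{I}}\M_i.
\end{equation}
The sum is over families $\mathcal{I}$ of disjoint non-empty intervals of
$\{1,\ldots,k\}$ whose subwords are closed, and the last product is taken in
increasing order. Deleting a closed interval preserves the source and target of a
word. Empty products are identity matrices, and $\Q(\emptyset)=\Id$. For words with
the same source and the same target, put
\[K(w,w')=\tau\big(\Q(w)\Q(w')^\top\big).\]
For $L=1$ these are the polynomials of \cite{Ans}. We prove the identities that we
need.

\begin{lemma}\label{lem:appell}
Let $w=(\M_1,\ldots,\M_k)$ and $w'$ be non-empty words with the same source and the
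same target.
\begin{enumerate}[(a)]
\item $\Q(w)=\M_1\Q(\M_2,\ldots,\M_k)
-\sum_{j=1}^k\kappa(\M_1,\ldots,\M_j)\,\Q(\M_{j+1},\ldots,\M_k)$, where terms with
$(\M_1,\ldots,\M_j)$ not closed are omitted.
\item If $w$ is closed, then $\Tr\Q(w)=0$.
\item $K(w,w')=\sum\kappa(w_1w_1'^\top)K(w_2,w_2')$, summed over splittings
$w=w_1w_2$ and $w'=w_1'w_2'$ in which $w_1,w_1'$ are non-empty and have the same
source.
\end{enumerate}
\end{lemma}

In (c), $K(\emptyset,\emptyset)=1$, and by (b), $K$ vanishes if exactly one argument is
empty.

\begin{proof}
For (a), split (\ref{eq:Q}) according to the interval, if any, that contains $1$.

For (b), take the normalized trace in (\ref{eq:Q}) and expand by (\ref{eq:momcum}).
Non-crossing partitions of the undeleted positions correspond to non-crossing
partitions of all positions that have each $I \in \mathcal{I}$ as a block. So the
product of cumulants for $\pi \in \NC(k)$ has coefficient
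$\sum_{\mathcal{I}}(-1)^{|\mathcal{I}|}$, summed over all sets of interval blocks of
$\pi$. This is $0$, because $\pi$ has an interval block.

For (c), apply the same expansion to $\Q(w)\Q(w')^\top=\Q(w)\Q(w'^\top)$. The
partitions of $ww'^\top$ that survive are those with no interval block inside
either of the parts $w$ and $w'^\top$. A block inside one part is an interval or
encloses an interval block. Hence $K(w,w')$ is the sum over non-crossing
partitions in which every block meets both parts. In such a partition, every block
other than that of the first position lies in the one gap of that block which
contains the junction of the two parts. So the first block is an initial segment
$w_1$ of $w$ together with a final segment $w_1'^\top$ of $w'^\top$. Summing over the
other blocks gives $K(w_2,w_2')$.
\end{proof}

The next lemma extends the unfolding of \cite{LM} to several matrices.

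\begin{lemma}\label{lem:unfold}
For any vectors $\bu_t$ and any array $\phi$, define
\begin{equation}\label{eq:ybar}
\y_t=\W_t\bu_t-\sum_sb_{ts}(\phi)\bu_s, \qquad
\bar\bu_t=\bu_t-\sum_{s \to t}\phi_{ts}\y_s.
\end{equation}
Then $\y_t=\sum_s\sum_{\gamma:t \leadsto s}\phi_\gamma\Q(\gamma)\bar\bu_s$.
\end{lemma}
\begin{proof}
Induct on $\rho(t)$. For $\rho(s) \leq \rho(t)$, the induction hypothesis gives
\[\bu_s=\bar\bu_s+\sum_{r \to s}\phi_{sr}\y_r
=\sum_{\gamma=(s_1,\ldots,s_i):\,s_1=s}
\phi_\gamma\,\Q(\W_{s_2},\ldots,\W_{s_i})\,\bar\bu_{s_i}.\]
Substitute this and (\ref{eq:genb}) into the definition of $\y_t$, and join the two
paths at $s$. For each resulting path $\gamma=(t_1,\ldots,t_k)$, the matrix
multiplying $\phi_\gamma\bar\bu_{t_k}$ is the right side of
Lemma \ref{lem:appell}(a).
\end{proof}

\begin{lemma}\label{lem:cov}
Consider either state evolution, and in the limit case replace $K$ by its limit.
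Suppose it is regular through round $r$, and put
$\bar U_t=U_t-\sum_{s \to t}\varphi_{ts}Z_s$. Then for $\rho(t),\rho(t') \leq r$ with
$\beta(t)=\beta(t')$,
\begin{equation}\label{eq:sigmaK}
\sigma_{tt'}=\sum_{\alpha(s)=\alpha(s')}\ \sum_{\gamma:t \leadsto s}\
\sum_{\gamma':t' \leadsto s'}\varphi_\gamma\varphi_{\gamma'}\,K(\gamma,\gamma')\,
\EE[\bar U_s\bar U_{s'}],
\end{equation}
and this array is positive semidefinite.
\end{lemma}
\begin{proof}
Induct on $r$. Let $\zeta$ be an independent standard Gaussian vector. For
$\rho(s) \leq r$, $\rho(j)<r$, and $\beta(j)=\alpha(s)$, Stein's lemma gives
\[\EE[Z_ju_s(Z+\eps\zeta,E)]=\sum_{i \to s}\sigma_{ji}\,
\EE[\partial_iu_s(Z+\eps\zeta,E)].\]
By regularity we may let $\eps \to 0$, which gives $\EE[Z_j\bar U_s]=0$. Therefore
\begin{equation}\label{eq:pyth}
\EE[U_sU_{s'}]=\EE[\bar U_s\bar U_{s'}]
+\sum_{i \to s}\sum_{i' \to s'}\varphi_{si}\varphi_{s'i'}\sigma_{ii'}.
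\end{equation}
Let $S_{tt'}$ be the right side of (\ref{eq:sigmaK}). Splitting both paths by
Lemma \ref{lem:appell}(c),
\[S_{tt'}=\sum_{\alpha(s)=\alpha(s')}\ \sum_{\gamma:t \leadsto s}\
\sum_{\gamma':t' \leadsto s'}\varphi_\gamma\varphi_{\gamma'}\kappa(\gamma\gamma'^\top)
\Big(\EE[\bar U_s\bar U_{s'}]
+\sum_{i \to s}\sum_{i' \to s'}\varphi_{si}\varphi_{s'i'}S_{ii'}\Big).\]
By induction $S_{ii'}=\sigma_{ii'}$, so (\ref{eq:pyth}) gives $S_{tt'}=\sigma_{tt'}$.
For each source space, both $K(\gamma,\gamma')$ and $\EE[\bar U_s\bar U_{s'}]$ are
positive semidefinite kernels on paths, and hence so is their product.
\end{proof}

We record two consequences of Assumption \ref{as:gen}(b). Any non-empty
subsequence of a path that forms a word is again a path. So all cumulants above,
and all $K(\gamma,\gamma')$, are polynomials in the traces $\tau(\W_\gamma)$ and
$\tau(\W_\gamma\W_{\gamma'}^\top)$. These traces are bounded by Cauchy--Schwarz. Thus
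$\Q(\gamma)-\W_\gamma$ is a linear combination, with bounded coefficients, of $\Id$
and products along shorter paths. Using
$\|\M^\top\M'\|_F^2 \leq \|\M^\top\M\|_F\|\M'^\top\M'\|_F$, we get
\begin{equation}\label{eq:Qbounds}
\|\Q(\gamma)\|_F \leq C\sqrt{n}, \qquad
\|\Q(\gamma)^\top\Q(\gamma')\|_F \leq Cn\delta_n.
\end{equation}

\section{Conditioning argument}\label{app:cond}

Assumption \ref{as:gen} is in force, and $n$ is large enough that each $n_l$ exceeds
twice the number of steps. We enlarge the probability space by auxiliary variables
that are independent of the $\bO_l$ and independent across $n$.

\subsection{Gaussian frames and generic vectors}

\begin{lemma}\label{lem:frame}
For each step $t$ there are random vectors $\q_t,\g_t \in \RR^{n_{\alpha(t)}}$ and
$\h_t,\bxi_t \in \RR^{n_{\beta(t)}}$ with the following properties.
\begin{enumerate}[(a)]
\item In each space, the vectors $\q_t,\h_t$ belonging to that space are
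orthonormal, and their span contains all $\bu_t$ and $\W_t\bu_t$ belonging to that
space.
\item The vectors $\g_t,\bxi_t$ are independent standard Gaussian vectors.
\item $\|\sqrt{n_{\alpha(t)}}\,\bO_{\alpha(t)}\q_t-\g_t\| \prec 1$ and
$\|\sqrt{n_{\beta(t)}}\,\h_t-\bxi_t\| \prec 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We reveal each $\bO_l$ on a growing subspace $V_l$, initially $\{0\}$. Conditional on
the past, the restrictions of the $\bO_l$ to $V_l^\perp$ are independent uniform
isometries onto $(\bO_lV_l)^\perp$. By the invariance of Haar measure, this remains
true when we reveal the image or preimage of a vector determined by the past; see
\cite[Lemma 4]{RSF}.

Process the steps in order of their rounds. At step $t$, the vector $\bu_t$ is
determined by the past. With $l=\alpha(t)$, choose measurably a unit vector
$\q_t \perp V_l$ such that $\bu_t \in V_l+\RR\q_t$. If $\bu_t \in V_l$, any unit vector
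orthogonal to $V_l$ will do. Conditionally, $\bO_l\q_t$ is uniform on the unit sphere
of $(\bO_lV_l)^\perp$. Set
\[\g_t=\chi\,\bO_l\q_t+\g',\]
where $\chi$ is a fresh chi variable with $n_l-\dim V_l$ degrees of freedom, and $\g'$
is the projection onto $\bO_lV_l$ of a fresh standard Gaussian vector. Then $\g_t$ is
standard Gaussian and independent of the past. Since $\dim V_l$ is bounded,
$|\chi-\sqrt{n_l}|+\|\g'\| \prec 1$. Add $\q_t$ to $V_l$.

Now $\bLambda_t\bO_{\alpha(t)}\bu_t$ is determined by the past. With $l=\beta(t)$, choose
a unit vector $\mathbf{p} \perp \bO_lV_l$ such that this vector lies in
$\bO_lV_l+\RR\mathbf{p}$, and set $\h_t=\bO_l^\top\mathbf{p}$. Then
$\W_t\bu_t \in V_l+\RR\h_t$, and $\h_t$ is conditionally uniform on the unit sphere of
$V_l^\perp$. Construct $\bxi_t$ from $\h_t$ in the same way, and add $\h_t$ to $V_l$.
\end{proof}

Let $\bG_l$ and $\bXi_l$ have columns $(\g_t)_{\alpha(t)=l}$ and $(\bxi_t)_{\beta(t)=l}$.
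A random vector $\x \in \RR^{n_l}$ is \emph{generic} if
\[\bO_l\x=\bG_lv+\br \qquad \text{with } \|v\|+\|\br\| \prec 1.\]
Here $v$ and $\br$ may depend on all the randomness. Each $\sqrt{n_{\alpha(t)}}\,\q_t$
is generic.

\begin{lemma}\label{lem:generic}
Let $\x \in \RR^{n_l}$ and $\x' \in \RR^{n_{l'}}$ be generic, and let
$\M=\bO_l^\top\M_0\bO_{l'}$ with $\M_0$ deterministic. Then
\[\x^\top\M\x'=\av{\x\x'}\Tr\M+O_\prec(\|\M\|_F),\]
where the first term on the right is omitted if $l \neq l'$.
\end{lemma}
\begin{proof}
Expand $(\bG_lv+\br)^\top\M_0(\bG_{l'}v'+\br')$. All moments of a Gaussian polynomial
of degree at most two are comparable to its second moment. Hence
$\|\M_0\bG_{l'}\|+\|\M_0^\top\bG_l\| \prec \|\M\|_F$, so the three terms containing $\br$ or
$\br'$ are $O_\prec(\|\M\|_F)$. For the same reason, $\bG_l^\top\M_0\bG_{l'}$ is within
$O_\prec(\|\M\|_F)$ of its mean, which is $(\Tr\M)\Id$ if $l=l'$ and $0$ otherwise. For
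$l=l'$ we obtain $\x^\top\M\x'=v^\top v'\Tr\M+O_\prec(\|\M\|_F)$. The case $\M=\Id$ gives
$v^\top v'=\av{\x\x'}+O_\prec(n^{-1/2})$, and $|\Tr\M| \leq \sqrt{n_l}\|\M\|_F$ completes
the proof.
\end{proof}

\subsection{Stein's identity at a random parameter}

Fix $l$. Let $\xi_i$ and $e_i$ be the rows of $\bXi_l$ and $\E_l$, and let $\xi$ be a
standard Gaussian vector of the same dimension as $\xi_i$.

\begin{lemma}\label{lem:uniform}
Let $f(\xi,e;\eta)$ be locally Lipschitz in a parameter $\eta$ of fixed dimension.
Suppose that $|f|$ and its local Lipschitz constant are at most
$C(1+\|\xi\|+\|e\|+\|\eta\|)^d$. Put
\[S(\eta)=n^{-1/2}\sum_i\big(f(\xi_i,e_i;\eta)-\EE[f(\xi,e_i;\eta)]\big).\]
Then $S(\hat\eta) \prec 1$ for any random $\hat\eta \prec 1$, which may depend on $\bXi_l$.
\end{lemma}
\begin{proof}
For independent centered variables and $p \geq 2$, the Marcinkiewicz--Zygmund
inequality gives $\|\sum_iX_i\|_{L^p}^2 \leq C_p\sum_i\|X_i\|_{L^p}^2$. The empirical
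moments of $\E_l$ are bounded. So for $R \geq 1$ and $\|\eta\|,\|\eta'\| \leq R$,
\[\|S(0)\|_{L^p} \leq C_p, \qquad
\|S(\eta)-S(\eta')\|_{L^p} \leq C_pR^d\|\eta-\eta'\|.\]
For $p$ larger than the dimension of $\eta$, Kolmogorov's chaining bound shows that
$S_R=\sup_{\|\eta\| \leq R}|S(\eta)|$ satisfies $\|S_R\|_{L^p} \leq C_pR^{d+1}$. Finally,
$|S(\hat\eta)| \leq (1+\|\hat\eta\|)^{d+3}\sum_{R=1}^\infty R^{-d-3}S_R \prec 1$.
\end{proof}

Next we absorb a change of Onsager coefficients into the non-linearities. Let
$\theta=(\theta_{sr})$ be indexed by pairs with $\alpha(r)=\beta(s)=l$ and
$\rho(r) \leq \rho(s)$. For $y=(y_s)_{\beta(s)=l}$, define in order of rounds
\begin{equation}\label{eq:F}
F_t(y,e;\theta)=u_t\big((z_s)_{s \to t},e\big) \quad (\alpha(t)=l), \qquad
z_s=y_s+\sum_r\theta_{sr}F_r(y,e;\theta).
\end{equation}
The function $F_t$ depends only on the $y_s$ and $\theta_{sr}$ with $s \to t$. An
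admissible function is locally Lipschitz in $z$, with a polynomially growing
constant. So by induction, $|F_t|$ and its local Lipschitz constant in $(y,\theta)$
have polynomial growth in $(y,e,\theta)$.

The map $y \mapsto z$ has the locally Lipschitz inverse
$y_s=z_s-\sum_r\theta_{sr}u_r(z,e)$. Preimages of Lebesgue-null sets are therefore
null, and the chain rule applies almost everywhere. It gives, for all $(e,\theta)$
and almost every $y$,
\begin{equation}\label{eq:Fclose}
\|z-y\|+\|\nabla_yF_t(y,e;\theta)-\nabla u_t(z,e)\|
\leq C\|\theta\|(1+\|y\|+\|e\|+\|\theta\|)^d,
\end{equation}
where $y,z,\theta$ may be restricted to the indices $s \to t$.

For a matrix $\A$ with columns $(a_s)_{s \to t}$, each of the dimension of $\xi$,
define
\[D_t(\A,\theta)=\EE\big[\nabla_yF_t(\A^\top\xi+\zeta/n,E_l^{(n)};\theta)\big].\]
Here $\zeta$ is standard Gaussian, and $\xi,\zeta,E_l^{(n)}$ are independent. The term
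$\zeta/n$ gives the argument a density, whatever the rank of $\A$. The function $D_t$
has polynomial growth, uniformly in $n$. Stein's lemma gives
$\EE[\xi F_t(\A^\top\xi+\zeta/n,E_l^{(n)};\theta)]=\A D_t(\A,\theta)$. Removing $\zeta/n$
changes the left side by at most $Cn^{-1}(1+\|\A\|+\|\theta\|)^d$. By
Lemma \ref{lem:uniform}, for any random $\A,\theta \prec 1$,
\begin{equation}\label{eq:stein}
\bXi_l^\top F_t(\bXi_l\A,\E_l;\theta)=n_l\,\A D_t(\A,\theta)+O_\prec(\sqrt{n}).
\end{equation}

\subsection{Decomposition of the iterates}

Let $\bu_t,\z_t,\phi$ be those of the algorithm (\ref{eq:genAMP}). We define random
quantities $\hat\phi,\y_t,\bar\bu_t,\theta,a_t$ in order of rounds. Set
\[(\hat\phi_{ts})_{s \to t}=D_t\big((a_s)_{s \to t},\theta\big).\]
Let $\y_t,\bar\bu_t$ be given by (\ref{eq:ybar}) with the array $\hat\phi$, and put
\[\theta_{ts}=b_{ts}(\hat\phi)-b_{ts}(\phi), \qquad
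a_t=n_{\beta(t)}^{-1/2}\,(\h_j^\top\y_t)_{j:\,\beta(j)=\beta(t)}.\]
The definition of $\hat\phi_{ts}$ involves only rounds before $\rho(t)$. Comparing
(\ref{eq:genAMP}), (\ref{eq:ybar}), and (\ref{eq:F}),
\begin{equation}\label{eq:zy}
\z_t=\y_t+\sum_s\theta_{ts}\bu_s, \qquad
\bu_t=F_t\big((\y_s)_{s \to t},\E_{\alpha(t)};\theta\big).
\end{equation}

\begin{proposition}\label{prop:main}
For every step $t$:
\begin{enumerate}[(a)]
\item The quantities $\phi_{ts},\hat\phi_{ts},\theta_{ts},a_t$ and all empirical moments
of $\bu_t,\y_t,\z_t$ are $O_\prec(1)$.
\item The vector $\bar\bu_t$ is generic, and $\|\y_t-\bXi_{\beta(t)}a_t\| \prec 1$.
\item If $\beta(t)=\beta(t')$, then
\begin{equation}\label{eq:gram}
a_t^\top a_{t'}=\sum_{s,s'}\ \sum_{\gamma:t \leadsto s}\ \sum_{\gamma':t' \leadsto s'}
\hat\phi_\gamma\hat\phi_{\gamma'}
\Big(K(\gamma,\gamma')\av{\bar\bu_s\bar\bu_{s'}}+\eps(\gamma,\gamma')\Big)
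+O_\prec(n^{-1}),
\end{equation}
where
\begin{equation}\label{eq:eps}
\eps(\gamma,\gamma')=\big\langle(\Q(\gamma)\bar\bu_s)(\Q(\gamma')\bar\bu_{s'})\big\rangle
-K(\gamma,\gamma')\av{\bar\bu_s\bar\bu_{s'}}
\prec \frac{\|\Q(\gamma)^\top\Q(\gamma')\|_F}{n} \leq C\delta_n.
\end{equation}
Terms containing $K(\gamma,\gamma')$ are omitted when $\alpha(s) \neq \alpha(s')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a) and (b) for the rounds before $r$. We carry out Step 1 for all steps of
round $r$, and then Step 2.

{\bf Step 1: Analysis of $\bar\bu_t$.} Let $l=\alpha(t)$, and let $\Y$ and $\A$ have
columns $(\y_s)_{s \to t}$ and $(a_s)_{s \to t}$. (These are empty if $r=1$.) By the
induction hypothesis, $\Y=\bXi_l\A+\R$ with $\|\A\|+\|\R\|_F \prec 1$. By polynomial
growth, $\phi_{ts}$, $\hat\phi_{ts}$, and the empirical moments of $\bu_t$ are
$O_\prec(1)$. The cumulants are bounded, so also $\theta_{ts} \prec 1$.

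Let $R_i$ be the rows of $\R$. By (\ref{eq:zy}) and the local Lipschitz bound, the
$i^\text{th}$ entries of $\bu_t$ and $F_t(\bXi_l\A,\E_l;\theta)$ differ by at most
$H(1+\|\xi_i\|+\|e_i\|)^d\|R_i\|$, where $H \prec 1$ does not depend on $i$. By
Cauchy--Schwarz,
\[\big\|\bXi_l^\top\big(\bu_t-F_t(\bXi_l\A,\E_l;\theta)\big)\big\|
\leq H\Big(\sum_i(1+\|\xi_i\|+\|e_i\|)^{2d+2}\Big)^{1/2}\|\R\|_F \prec \sqrt{n}.\]
Also $\bXi_l^\top\Y=n_l\A+O_\prec(\sqrt{n})$. Combining these bounds with
(\ref{eq:stein}),
\[\bXi_l^\top\bar\bu_t=\bXi_l^\top\bu_t-\bXi_l^\top\Y D_t(\A,\theta) \prec \sqrt{n}.\]
Since $\|\bar\bu_t\| \prec \sqrt{n}$, Lemma \ref{lem:frame}(c) gives
$\h_j^\top\bar\bu_t \prec 1$ whenever $\beta(j)=l$. The vector $\bar\bu_t$ lies in the
span of the frame, so
\[\bO_l\bar\bu_t=\sum_{\alpha(j)=l}(\q_j^\top\bar\bu_t)\,\bO_l\q_j+O_\prec(1)
=\sum_{\alpha(j)=l}\frac{\q_j^\top\bar\bu_t}{\sqrt{n_l}}\,\g_j+O_\prec(1).\]
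Thus $\bar\bu_t$ is generic.

{\bf Step 2: Analysis of $\y_t$.} Now let $l=\beta(t)$. By Lemma \ref{lem:unfold},
\[\y_t=\sum_s\sum_{\gamma:t \leadsto s}\hat\phi_\gamma\Q(\gamma)\bar\bu_s,\]
and every $\bar\bu_s$ in this sum is generic. For $\alpha(j)=l$, apply
Lemma \ref{lem:generic} to $\sqrt{n_l}\,\q_j$, $\Q(\gamma)$, and $\bar\bu_s$. The trace
term is absent or vanishes by Lemma \ref{lem:appell}(b). By (\ref{eq:Qbounds}),
\begin{equation}\label{eq:qy}
\q_j^\top\y_t \prec n^{-1/2}\max_\gamma\|\Q(\gamma)\|_F \leq C.
\end{equation}
Lemma \ref{lem:generic} with $\M=\Q(\gamma)^\top\Q(\gamma')$ gives (\ref{eq:eps}). As $K$
and $\delta_n$ are bounded, it follows that $\|a_t\|^2 \leq \av{\y_t^2} \prec 1$. The
vector $\y_t$ lies in the span of the frame, so (\ref{eq:qy}) and
Lemma \ref{lem:frame}(c) yield
\[\y_t=\sum_{\beta(j)=l}(\h_j^\top\y_t)\h_j+O_\prec(1)=\bXi_la_t+O_\prec(1).\]
The entries of the remainder are bounded by its Euclidean norm. So the empirical
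moments of $\y_t$ are $O_\prec(1)$, and by (\ref{eq:zy}) so are those of $\z_t$. This
completes the induction for (a) and (b). Finally, (\ref{eq:qy}) gives
$a_t^\top a_{t'}=\av{\y_t\y_{t'}}+O_\prec(n^{-1})$, which is (\ref{eq:gram}).
\end{proof}

\section{Proofs of the main results}\label{app:proofs}

\subsection{Proof for invariant families}

Let $\Omega_0$ be an event of probability $1$ on which the $O_\prec(n^{-1})$ terms in
(\ref{eq:gram}) tend to $0$ and, for all $l$ and $t$,
\begin{equation}\label{eq:good}
(\bXi_l,\E_l) \toW (\xi,E_l), \qquad \y_t-\bXi_{\beta(t)}a_t \toW 0,
\end{equation}
with $\xi$ independent of $E_l$. The first convergence holds almost surely by
Lemma \ref{lem:uniform}, applied without a parameter to integer powers of the norm
and to a countable convergence-determining family of bounded continuous
functions. The second follows from Proposition \ref{prop:main}(b), because
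$\av{|\br|^p} \leq n_l^{-1}\|\br\|^p$ for $p \geq 2$.

\begin{lemma}\label{lem:limit}
Fix an outcome in $\Omega_0$ and an integer $0 \leq r \leq T$. Suppose that along a
subsequence, $a_s^\top a_{s'}$ converges for all $\rho(s),\rho(s') \leq r$ with
$\beta(s)=\beta(s')$. Let the $Z_s$ be centered Gaussian with these limits as
covariances, independent of the $E_l$. Suppose that for $\rho(t) \leq r+1$, the
gradient $\nabla u_t$ is almost surely continuous at $((Z_s)_{s \to t},E_{\alpha(t)})$.
Then along this subsequence:
\begin{enumerate}[(a)]
\item $\z_s-\y_s \toW 0$ for $\rho(s) \leq r$, and in each space
$((\z_s)_{\rho(s) \leq r},\E_l) \toW ((Z_s)_{\rho(s) \leq r},E_l)$.
\item Both $\phi_{ts}$ and $\hat\phi_{ts}$ tend to $\EE[\partial_su_t(Z,E)]$ for
$\rho(t) \leq r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. Assume the claims for $r-1$, and let $\rho(s) \leq r$.
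Claim (b) and the boundedness of the cumulants give $\theta_{sj} \to 0$. Claim (a)
shows that $\bu_j$ has bounded empirical moments for $\rho(j) \leq r$. So
(\ref{eq:zy}) and (\ref{eq:good}) give $\z_s-\y_s \toW 0$ and $\z_s-\bXi_la_s \toW 0$.
The vectors $a_s$ are bounded. Along any further subsequence where they converge,
(\ref{eq:good}) gives $((\bXi_la_s)_s,\E_l) \toW ((Z_s)_s,E_l)$. This proves (a), and
the convergence of $\phi_{ts}$ follows.

For $\hat\phi_{ts}$, the law of $(\A^\top\xi+\zeta/n,E_l^{(n)})$ in the definition of
$D_t$ converges to that of $(Z,E_l)$, with bounded moments. Since the relevant
entries of $\theta$ tend to $0$, (\ref{eq:Fclose}) shows that the same holds after
applying the map $y \mapsto z$, and that we may replace $\nabla_yF_t$ by
$\nabla u_t(z,e)$. The continuous mapping theorem and uniform integrability give (b).
\end{proof}

\begin{lemma}\label{lem:quad}
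Let $\M$ be a sequence of deterministic positive semidefinite matrices, and let $\g$
be standard Gaussian. If $X=n^{-1}\g^\top\M\g$ converges in probability to a constant
$\sigma$, then $n^{-1}\Tr\M \to \sigma$ and $\|\M\|=o(n)$.
\end{lemma}
\begin{proof}
The variable $X$ is a non-negative combination of $\chi^2_1$ variables, so
$\|X\|_{L^4} \leq C\,\EE[X]$. By the Paley--Zygmund inequality,
$\PP[X \geq \EE[X]/2] \geq c$, so $\EE[X]$ is bounded. Then $X$ is bounded in $L^4$ and
converges in $L^2$. Hence $\EE[X] \to \sigma$ and $\Var[X]=2\|\M\|_F^2/n^2 \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) Tightness follows from Proposition \ref{prop:main}(a). Let $d_n$ be the $W_p$
distance in question. On $\Omega_0$, any subsequence along which the $a_t$ are bounded
has a further subsequence along which they converge. Along the latter,
Lemma \ref{lem:limit} with $r=T$ shows that both laws have the same limit. Thus for
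each $R$, almost surely $d_n\one\{\max_t\|a_t\| \leq R\} \to 0$. Since $\max_t\|a_t\|$ is
tight, $d_n \to 0$ in probability.

(b) We first show:
\begin{equation}\label{eq:criterion}
\text{On $\Omega_0$, along any subsequence where all $\eps(\gamma,\gamma') \to 0$, we have }
(\Z_l,\E_l) \toW (Z^l,E_l).
\end{equation}
Suppose inductively that $a_s^\top a_{s'} \to \sigma_{ss'}$ through round $r-1$. By
Lemma \ref{lem:limit}, $\hat\phi_{ts} \to \varphi_{ts}$ and
$\av{\bar\bu_s\bar\bu_{s'}} \to \EE[\bar U_s\bar U_{s'}]$ through round $r$. Then
(\ref{eq:gram}) and (\ref{eq:sigmaK}) give $a_t^\top a_{t'} \to \sigma_{tt'}$ through
round $r$. Lemma \ref{lem:limit} with $r=T$ now proves (\ref{eq:criterion}).

Under (\ref{eq:op}) we have $\delta_n \to 0$, so $\eps(\gamma,\gamma') \to 0$ in
probability. Every subsequence then has a further subsequence along which this
holds almost surely, and convergence in probability follows. If
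$\delta_n=O(n^{-c})$, then $\eps(\gamma,\gamma') \to 0$ almost surely along the full
sequence.

For the converse, fix $\gamma=(t_1,\ldots,t_j)$. Take $u_{t_j}=1$,
$u_{t_i}=z_{t_{i+1}}$ for $i<j$, and all other $u_t=0$. Lemma \ref{lem:unfold} with the
array $\phi$ gives $\z_{t_1}=\Q(\gamma)\one$. Hence, with $l=\alpha(t_j)$,
\begin{equation}\label{eq:linear}
\av{\z_{t_1}^2}=\frac{n_l}{n_{\beta(t_1)}} \cdot \frac{\g^\top\M\g}{\|\g\|^2},
\qquad \M=\bO_l\Q(\gamma)^\top\Q(\gamma)\bO_l^\top,
\end{equation}
where $\g$ is a standard Gaussian vector in the direction of $\bO_l\one$, and $\M$ is
deterministic. Lemma \ref{lem:quad} gives $\|\Q(\gamma)\|=o(\sqrt{n})$. Since
$\Q(\gamma)-\W_\gamma$ is a bounded combination of $\Id$ and shorter products,
(\ref{eq:op}) follows by induction on $j$.

(c) By induction on the rounds, the finite-$n$ state evolution is bounded uniformly
in $n$. We show by induction on $r$ that (\ref{eq:rate}) holds for test functions of
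the rounds up to $r$, and that
\begin{equation}\label{eq:phirate}
|\phi_{ts}-\varphi_{ts}^{(n)}|+|\hat\phi_{ts}-\varphi_{ts}^{(n)}| \prec \delta_n
\qquad \text{for } \rho(t) \leq r+1.
\end{equation}
This is trivial for $r=0$. Assume it for $r-1$, and consider steps through round $r$.
Then $\theta_{sj} \prec \delta_n$, so $\|\z_s-\y_s\|$ and $\|\z_s-\bXi_la_s\|$ are
$O_\prec(\delta_n\sqrt{n})$. So $\bar\bu_s$ is within $O_\prec(\delta_n\sqrt{n})$ of
$\bu_s-\sum_{j \to s}\varphi_{sj}^{(n)}\z_j$. The induction hypothesis then gives
$\av{\bar\bu_s\bar\bu_{s'}}=\EE[\bar U_s^{(n)}\bar U_{s'}^{(n)}]+O_\prec(\delta_n)$.
Comparing (\ref{eq:gram}) with (\ref{eq:sigmaK}),
\[a_s^\top a_{s'}=\sigma_{ss'}^{(n)}+O_\prec(\delta_n).\]
Let $\A$ collect the $a_s$ with $\beta(s)=l$ and $\rho(s) \leq r$. For a test function
of these rounds,
\begin{align*}
\av{\psi(\Z_l,\E_l)}&=\av{\psi(\bXi_l\A,\E_l)}+O_\prec(\delta_n)\\
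&=\EE\big[\psi(\A^\top\xi,E_l^{(n)}) \mid \A\big]+O_\prec(\delta_n)
=\EE\big[\psi(Z^{l,(n)},E_l^{(n)})\big]+O_\prec(\delta_n).
\end{align*}
The first equality uses the local Lipschitz bound and Cauchy--Schwarz. The second is
Lemma \ref{lem:uniform}. The third follows from the Gaussian interpolation formula:
if $X_v \sim \N(0,(1-v)S+vS')$, then
$\frac{d}{dv}\EE[\psi(X_v,e)]=\frac12\Tr\big((S'-S)\EE[\nabla^2\psi(X_v,e)]\big)$, also for
singular $S,S'$. This proves (\ref{eq:rate}) through round $r$.

Taking $\psi=\partial_su_t$ gives (\ref{eq:phirate}) for $\phi_{ts}$. By
(\ref{eq:Fclose}) and the local Lipschitz bound for $\nabla u_t$,
\[\hat\phi_{ts}=\EE\big[\partial_su_t(\A^\top\xi+\zeta/n,E_l^{(n)}) \mid \A\big]
+O_\prec(\delta_n).\]
The interpolation formula then gives (\ref{eq:phirate}) for $\hat\phi_{ts}$.
\end{proof}

\subsection{Proofs for symmetric square and rectangular matrices}

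\begin{proof}[Proof of Theorems \ref{thm:sym} and \ref{thm:rect}]
In the symmetric case, append $\bu_1$ to $\E$. The vectors $\bu_t$ are then continuous
functions of polynomial growth of the $\z_s$ and $\E$, so it suffices to treat the
latter. In both cases, a path of length $j \leq T$ has $\|\W_\gamma\|=\|\W\|^j$ and
$\|\W_\gamma\|_F^2=\sum_i\lambda_i^{2j}$, where the $\lambda_i$ are the eigenvalues or
singular values of $\W$. The moment condition therefore implies
Assumption \ref{as:gen}(b) and the convergence of all traces in
Theorem \ref{thm:general}(b). Also (\ref{eq:P}) is equivalent to (\ref{eq:op}). This
proves convergence in probability.

\emph{Almost sure convergence.} Since $\|\W\|^{2T} \leq Cn$, we have
$\sum_i\lambda_i^{4j} \leq Cn^{1+j/T}$ for $j \leq T$. For paths of lengths $j$ and $j'$,
the derivation of (\ref{eq:Qbounds}) gives
\[\|\Q(\gamma)^\top\Q(\gamma')\|_F \leq Cn^{1/2+(j+j')/(4T)}.\]
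Unless $j=j'=T$, it follows that $\eps(\gamma,\gamma') \prec n^{-1/(4T)}$, which tends to
$0$ almost surely. The only path of length $T$ is $\gamma=(T,\ldots,1)$, and
$\bar\bu_1=\bu_1$ is deterministic. With $l=\alpha(1)$ and $\M$ as in (\ref{eq:linear}),
\[\eps(\gamma,\gamma)=\frac{\av{\bu_1^2}}{n_{\beta(T)}}
\left(\frac{n_l}{\|\g_1\|^2}\,\g_1^\top\M\g_1-\Tr\M\right).\]
Here $\Tr\M=O(n)$, so $\|\M\|_F^2 \leq Cn\|\M\|$. Bernstein's inequality gives, for each
$\eta>0$,
\[\PP\big[|\g_1^\top\M\g_1-\Tr\M|>\eta n\big] \leq 2\exp(-c_\eta n/\|\M\|).\]
The leading term of $\Q(\gamma)$ is $\W_\gamma$, so
\begin{equation}\label{eq:MW}
1+\|\M\| \asymp 1+\|\W\|^{2T}.
\end{equation}
Thus (\ref{eq:AS}) makes these probabilities summable. Then $\eps(\gamma,\gamma) \to 0$
almost surely, and (\ref{eq:criterion}) applies.

\emph{Necessity of the moment condition and (\ref{eq:P}).} For the linear iteration,
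$\z_t=\Q_t\one$ with $\Q_t=\Q(\W_t,\ldots,\W_1)$. Suppose inductively that the moments of
degree at most $2t-2$ in $\W$ converge, and that $\|\W\|^{t-1}=o(\sqrt{n})$. The
coefficients of $\Q_t$ involve cumulants of order at most $t$, so they converge. (For
$t=1$ we have $\Q_1=\W_1$.) By (\ref{eq:linear}) and Lemma \ref{lem:quad},
$\tau(\Q_t\Q_t^\top)$ converges and $\|\Q_t\|=o(\sqrt{n})$. Hence $\|\W\|^t=o(\sqrt{n})$.

In the rectangular case, $\tau(\Q_t\Q_t^\top)$ is the moment of degree $2t$ plus
convergent terms, up to a convergent positive factor. So this moment converges. In
the symmetric case, $\av{\z_t\z_{t-1}}$ for $t \geq 2$ has mean $\tau(\Q_t\Q_{t-1})$ and
variance at most $Cn^{-2}\|\Q_t\|^2\|\Q_{t-1}\|_F^2 \to 0$. So this mean converges. It
equals $m_{2t-1}$ plus convergent terms, and therefore $m_{2t-1}$ converges. The
convergence of $\tau(\Q_t^2)$ then gives that of $m_{2t}$.

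\emph{Necessity of (\ref{eq:AS}).} Use (\ref{eq:linear}) for $\gamma=(T,\ldots,1)$, with
the vectors $\g$ independent across $n$. Then $X=n^{-1}\g^\top\M\g$ converges almost
surely to a constant $\sigma$. By the second Borel--Cantelli lemma,
$\sum_n\PP[X>\sigma+\eta]<\infty$ for each $\eta>0$. Write $X=n^{-1}\|\M\|g^2+X'$, where
$g \sim \N(0,1)$ is the coordinate of $\g$ along a top eigenvector of $\M$, and $X'$ is
independent of $g$. Since $\|\M\|=o(n)$, we have $X' \to \sigma$ in probability. So for
large $n$,
\[\PP[X>\sigma+\eta] \geq \tfrac12\,\PP\big[\|\M\|g^2>2\eta n\big]
\geq c\exp(-2\eta n/\|\M\|).\]
Together with (\ref{eq:MW}), this gives (\ref{eq:AS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Consider (\ref{eq:genAMP}) with $L=1$, $\rho(t)=t$, matrices $\W_t=\W/\nu_t$, and
non-linearities $f_t$. By induction its iterates are $\x_t$: its empirical derivatives
are $\nu_s\phi_{ts}$, so by multilinearity of $\kappa$ its debiasing coefficients are
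$b_{ts}/\nu_t$. Cauchy--Schwarz gives $\nu_1 \leq \nu_2 \leq \ldots$. So every path
$\gamma=(t_1,\ldots,t_j)$ satisfies
\[\frac{\|\W_\gamma\|_F^2}{n}=\frac{m_{2j}}{\nu_{t_1}^2\cdots\nu_{t_j}^2}
\leq \frac{m_{2j}}{\nu_1^2\cdots\nu_j^2}=1.\]
Thus Assumption \ref{as:gen} holds, and Theorem \ref{thm:general}(a) applies.
\end{proof}

\end{document}
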